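\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\TSTS}{TSTS-M\textsuperscript{++}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}^+(3)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polyconvex energies with a globally monotone Cauchy stress\\ for every anisotropic Hooke law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Energies that are polyconvex and have a monotone Cauchy stress on all of $\GL$ have recently been found for isotropic solids. We settle the corresponding problem for anisotropic solids. Let $\CC$ be any positive-definite elasticity tensor, with extreme eigenvalues $c_-\le c_+$, and put $\mu=c_-/8$. For $k\ge450(c_+/c_-)^2$, the real-analytic energy
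\[
W(F)=\tfrac12\ip{\CC.E}{E}-\mu\norm{E}^2-\mu(\tr E)^2
+\frac{\mu}{2k}\Bigl[e^{k(\norm F^2+3/J+J-7)}-1\Bigr],
\quad E=\tfrac12(F^{\mathsf T}F-\Id),\quad J=\det F,
\]
has linearization $\CC$, has the same symmetry group as $\CC$, and is polyconvex. Its Cauchy stress is a uniformly monotone and globally invertible function of the logarithmic strain. The corotational stability postulate and Hill's inequality hold uniformly for the Zaremba--Jaumann, Green--Naghdi and logarithmic rates. We also characterize the energies, given on a bounded sublevel set of an isotropic strain measure, that extend to a law with these properties. It follows that the properties restrict neither the symmetry group nor any higher-order elastic constant. Finally, the quadratic order of the bound on $k$ is optimal for the displayed family, and stability for \emph{all} positive corotational rates forces isotropy.
\end{abstract}

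\noindent\textit{Keywords:} anisotropic hyperelasticity, polyconvexity, \TSTS, corotational stability postulate, stress bijectivity, elasticity tensor.\qquad \textit{MSC 2020:} 74B20, 74E10, 74A20, 49J45.

\section{Introduction}

In linear elasticity a single hypothesis, positive definiteness of the elasticity tensor, gives existence of equilibria, real wave speeds and an invertible stress-strain relation. It does so for a triclinic crystal as well as for an isotropic body. The Hauptproblem of \citet{Truesdell1956} asks what should replace this hypothesis at finite strain. A proposed set of constitutive inequalities can serve as a general answer only if it admits every material that the linear theory admits. We show that polyconvexity together with global monotonicity of the Cauchy stress meets this test.

An energy is polyconvex if it is a convex function of $(F,\Cof F,\det F)$. With coercivity, this yields minimizers \citep{Ball1977}. The Saint Venant--Kirchhoff energy reproduces any Hooke law, but it is not polyconvex even in the isotropic case \citep{Raoult1986}. \citet{CG1982} matched arbitrary positive Lam\'e constants by polyconvex energies, and the anisotropic case appears among the open problems of \citet{Ball2002}. Structural tensors and group averaging provide polyconvex models for the crystal classes \citep{SN2003,SNE2008,Klein2026}. Arbitrary elastic constants were reached by \citet{CLZ2026}, building on \citet{CDKM2006}. Their energy is a smoothed maximum of the Saint Venant--Kirchhoff energy and an isotropic function multiplied by a non-explicit constant. Their theorem makes no assertion about stress monotonicity.

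Inequalities for the stress itself go back to \citet{Hill1968}, who required a positive pairing between the Zaremba--Jaumann rate of the Kirchhoff stress $\tau=\Diff W(F)F^{\mathsf T}$ and the stretching. \citet{Leblond1992} used the Cauchy stress $\sigma=\tau/J$ in place of $\tau$. Write $\widehat\sigma(X)=\sigma(e^X)$ for $X\in\Sym(3)$. True-stress-true-strain monotonicity (\TSTS) is the condition
\begin{equation}\label{eq:tsts}
\ip{\Diff_X\widehat\sigma(X).Z}{Z}>0
\qquad\text{for all }X,Z\in\Sym(3),\ Z\ne0.
\end{equation}
It is meaningful without isotropy. For a polar decomposition $F=VR$, objectivity gives
\begin{equation}\label{eq:rot}
\sigma(VR)=R\,\widehat\sigma\bigl(R^{\mathsf T}(\log V)R\bigr)R^{\mathsf T},
\end{equation}
so \eqref{eq:tsts} says that $\sigma$ increases with $\log V$ at each fixed rotation $R$.

To state the rate inequalities, split $\dot FF^{-1}=D+\omega$ into its symmetric and skew parts. We consider corotational rates
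\begin{equation}\label{eq:rate}
T^\circ=\dot T-(\omega+\Upsilon)T+T(\omega+\Upsilon),
\qquad \Upsilon_{ij}=\nu_{ij}D_{ij},\quad \nu_{ij}=-\nu_{ji},
\end{equation}
where the components refer to an orthonormal eigenbasis of $B=FF^{\mathsf T}$ and no sum is taken \citep{XBM1998}. If $\lambda_i$ are the principal stretches and $d_{ij}=\log(\lambda_i/\lambda_j)$, then the Zaremba--Jaumann, Green--Naghdi and logarithmic rates have, in this order,
\[
\nu_{ij}=0,\qquad \nu_{ij}=-\tanh(d_{ij}/2),\qquad \nu_{ij}=d_{ij}^{-1}-\coth d_{ij},
\]
with the value $0$ at $d_{ij}=0$. We call a rate \emph{intermediate} if $|\nu_{ij}|\le1$ for all $i,j$. All three classical rates are intermediate. The corotational stability postulate (CSP) for a given rate is $\ip{\sigma^\circ}{D}>0$ for $D\ne0$, and Hill's inequality is $\ip{\tau^\circ}{D}>0$.

For isotropic materials, CSP with the Zaremba--Jaumann or the logarithmic rate is equivalent to \eqref{eq:tsts} \citep{DAgostino2024,NeffHypo2024}. \citet{NeffRates2024} conjectured the same for every \emph{positive} rate, that is, every rate with $\ip{B^\circ}{D}>0$ for $D\ne0$. These equivalences use the coaxiality of $\sigma$ and $B$. An anisotropic solid lacks that coaxiality, so each inequality has to be established separately.

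Neff asked for an isotropic energy on all of $\GL$ that is polyconvex, satisfies \TSTS, has a bijective stress-stretch map and linearizes to a positive Hooke law; see \citet{WHN2025}. \citet{Bai2026} found such an energy, introduced the name \emph{hyper-Hooke} for polyconvex laws satisfying \TSTS, and covered the Poisson ratios in $[1/3,1/2)$. They also report an independent solution by Xie, Javili, Neff and Linder. An isotropic hyper-Hooke extension of Carroll's rubber model is given in \citet{Carroll2026}. We know of no earlier anisotropic energy that has been shown to have these properties.

We solve the problem with isotropy dropped and the Hooke law prescribed arbitrarily, and we obtain all inequalities in uniform form. Energies are assumed smooth and objective, and $\norm{\cdot}$ is the Frobenius norm. We say that $W$ is \emph{strongly polyconvex on} $K\subset\GL$ if there is $\gamma>0$ with the following property. For each $F\in K$ there are $A\in\mathbb R^{3\times3}$ and $p\in\mathbb R$ such that
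\begin{equation}\label{eq:spc}
W(F+H)\ge W(F)+\ip{\Diff W(F)}{H}+\ip{A}{\Cof H}+p\det H+\gamma\norm H^2
\qquad\text{whenever }F+H\in K.
\end{equation}
For $K=\GL$, dropping the last term exhibits $W$ as a supremum of affine functions of the minors, so $W$ is polyconvex. Taking $H$ of rank one gives uniform Legendre--Hadamard ellipticity.

The \emph{stability modulus} $m_W(F)$ is the largest real number $m$ such that, for both $T=\sigma$ and $T=\tau$,
\begin{equation}\label{eq:modulus}
\ip{\Diff_X\widehat T(X).Z}{Z}\ge m\norm Z^2,
\qquad
\ip{T^\circ}{D}\ge m\norm D^2 .
\end{equation}
Here $X=\frac12\log(F^{\mathsf T}F)$ and $\widehat T(X)=T(e^X)$. The inequalities are required for all $Z,D\in\Sym(3)$, all orthonormal eigenbases of $B$ and all skew arrays with $|\nu_{ij}|\le1$. We call $W$ \emph{uniformly hyper-Hooke} if it is strongly polyconvex on $\GL$ and $\inf m_W>0$. Such an energy satisfies \TSTS, and it satisfies CSP and Hill's inequality for every intermediate rate.

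\begin{theorem}\label{thm:1}
Let $\CC$ be a self-adjoint positive-definite linear map on $\Sym(3)$ with extreme eigenvalues $c_-\le c_+$. Put $\Lambda=c_+/c_-$ and let $k\ge450\Lambda^2$. The energy $W_{\CC,k}$ defined in \eqref{eq:W} has the following properties.
\begin{enumerate}
\item[(a)] It is real analytic, objective and nonnegative on $\GL$, and it vanishes exactly on $\SO$. Its elasticity tensor at $\Id$ is $\CC$, and its material symmetry group in $\SO$ is that of $\CC$.
\item[(b)] It is uniformly hyper-Hooke, with $\gamma=c_-/20$ and stability modulus at least $c_-/16$.
\item[(c)] For each $R\in\SO$, the map $V\mapsto\sigma(VR)$ is a real-analytic diffeomorphism from $\Sym^{++}(3)$ onto $\Sym(3)$, and
\[
\norm{\log V_1-\log V_2}\le\frac{16}{c_-}\norm{\sigma(V_1R)-\sigma(V_2R)}.
\]
The same holds with $\tau$ in place of $\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
All 21 elastic constants are free. In the isotropic case the theorem covers every Poisson ratio in $(-1,1/2)$. For every $n\ge1$ the energy is bounded below by $\norm F^n+J^{-n}$ minus a constant, so it has the coercivity needed in Ball's existence theory.
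\end{remark}

Measurements usually determine more than the Hooke law. The second theorem allows the whole energy to be prescribed on a bounded range
\begin{equation}\label{eq:q}
K_a=\{F\in\GL: q(F)\le a\},\qquad q(F)=\norm F^2+3J^{-1}+J-7 .
\end{equation}
The function $q$ is the scalar strain measure of \citet{Bai2026}. The sets $K_a$ are compact, shrink to $\SO$ as $a\downarrow0$, and exhaust $\GL$ as $a\to\infty$.

\begin{theorem}\label{thm:2}
Let $0<a<a'$, and let $W_0$ be a smooth objective energy on $\{q<a'\}$. There is a uniformly hyper-Hooke energy $W$ with $W=W_0$ on $K_a$ if and only if $W_0$ is strongly polyconvex on $K_a$ and $m_{W_0}>0$ on $K_a$. In that case $W$ can be chosen to have every material symmetry of $W_0$, and its maps $V\mapsto\sigma(VR)$ and $V\mapsto\tau(VR)$ are smooth diffeomorphisms onto $\Sym(3)$.

If $W_0$ is stress free at $\Id$ with a positive-definite elasticity tensor, then both conditions hold for all sufficiently small $a$.
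\end{theorem}

Thus the elastic constants of all orders can be prescribed, subject only to positivity of those of second order. This includes symmetry groups that a fourth-order tensor cannot detect, such as the hexagonal and icosahedral ones. The third theorem marks two limits of these results.

\begin{theorem}\label{thm:3}
\begin{enumerate}
\item[(a)] If a smooth objective energy on $\GL$ satisfies CSP for every positive rate of the form \eqref{eq:rate}, then it is isotropic.
\item[(b)] For every sufficiently large $\Lambda$ there is a tensor $\CC$ with $c_+/c_-=\Lambda$ such that $W_{\CC,k}$ is not rank-one convex for any $0<k\le\Lambda^2/16$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:1} rests on one comparison. A convex function of the Green strain violates \eqref{eq:spc} and \eqref{eq:modulus} only through terms that vanish at the reference state. An isotropic function of $q$ has a positive margin in all of these inequalities. A single scalar estimate shows that the margin exceeds the loss at every strain. Section~2 defines the energy and proves that estimate. Sections~3--5 prove the three theorems, and Section~6 discusses their scope.

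\section{The stored energy and its stresses}

Let $U=(F^{\mathsf T}F)^{1/2}$, $X=\log U$ and $E=\frac12(U^2-\Id)$. The eigenvalues of $X$ are $x_i=\log\lambda_i$, and those of $B$ are $b_i=\lambda_i^2$. Put $s=\tr X=\log J$ and $r=\norm X$. Then
\begin{equation}\label{eq:elem}
e^{-r}\le\lambda_i\le e^r,\qquad |s|\le2r,\qquad \norm E\le re^{2r}.
\end{equation}
Given $\CC$, define
\[
\mu=\frac{c_-}{8},\qquad \Aa.Z=\CC.Z-2\mu Z-2\mu(\tr Z)\Id .
\]
The subtracted isotropic tensor has eigenvalues $2\mu$ and $8\mu=c_-$. Hence $0\le\Aa\le c_+$ as quadratic forms. The energy is
\begin{equation}\label{eq:W}
W_{\CC,k}(F)=\frac12\ip{\Aa.E}{E}+\Phi_k(q(F)),
\qquad \Phi_k(t)=\frac{\mu}{2k}\bigl(e^{kt}-1\bigr).
\end{equation}
The first summand is an anisotropic Saint Venant--Kirchhoff energy. The second is the isotropic energy of \citet{Bai2026}. With $\psi(s)=3e^{-s}+e^s$ and $S=\Aa.E$, the stresses are
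\begin{equation}\label{eq:stress}
\tau=J\sigma=FSF^{\mathsf T}+\frac\mu2e^{kq}\bigl(2B+\psi'(s)\Id\bigr).
\end{equation}

\begin{lemma}\label{lem:scalar}
On $\GL$ one has $q\ge2r^2/(1+r)$. If $k\ge450\Lambda^2$, then
\begin{equation}\label{eq:key}
\mu e^{kq}\ge5c_+\,re^{6r}
\qquad\text{and}\qquad
e^{kq-4r}\ge\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
q=\sum_{i=1}^3\bigl(e^{2x_i}-1-2x_i\bigr)+\bigl(\psi(s)-4+2s\bigr).
\]
The last bracket is nonnegative, because $\psi$ is convex with $\psi(0)=4$ and $\psi'(0)=-2$. For $t\ge0$ we have $e^{-2t}\ge(1-t)/(1+t)$, which is a rearrangement of $\tanh t\le t$. With $t=|x_i|$ this gives
\[
e^{2x_i}-1-2x_i\ge e^{-2t}-1+2t\ge\frac{2t^2}{1+t}\ge\frac{2x_i^2}{1+r}.
\]
Summing over $i$ proves the bound on $q$.

The first inequality in \eqref{eq:key} is trivial at $r=0$. For $r>0$ it reads $kq\ge\log(40\Lambda r)+6r$. If $r\le1/12$, then $40e^{6r}\le66$, and $\log t\le t^2/(2e)$ yields
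\[
\log(40\Lambda r)+6r\le\frac{(66\Lambda r)^2}{2e}\le802\Lambda^2r^2\le\frac{24}{13}kr^2\le kq .
\]
If $r\ge1/12$, then
\[
\log(40\Lambda r)+6r\le46\Lambda r\le\frac{2}{13}kr\le kq .
\]
For the second inequality, $kq-4r\ge450r^2-4r\ge-4/450$ when $r\le1$, and $kq\ge450r$ when $r\ge1$.
\end{proof}

\section{Proof of Theorem 1: linearization, polyconvexity, and stress monotonicity}

\subsection{Reference state and material symmetry}

Analyticity and objectivity are evident from \eqref{eq:W}. Both summands are nonnegative, and by Lemma~\ref{lem:scalar} the second vanishes only for $r=0$. Hence the zero set is $\SO$ and the reference state is stress free. Taylor expansion gives
\begin{equation}\label{eq:qexp}
q=2\norm X^2+2(\tr X)^2+O(r^3),\qquad E=X+O(r^2).
\end{equation}
Therefore
\[
W_{\CC,k}=\tfrac12\ip{\Aa.X}{X}+\mu\norm X^2+\mu(\tr X)^2+O(r^3)
=\tfrac12\ip{\CC.X}{X}+O(r^3).
\]
Replacing $F$ by $FQ$ with $Q\in\SO$ leaves $q$ unchanged and replaces $E$ by $Q^{\mathsf T}EQ$. Thus $Q$ is a symmetry of the energy exactly when it is a symmetry of $\Aa$. Since $\CC-\Aa$ is isotropic, this proves (a).

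\subsection{Strong polyconvexity}

Let $F$ and $G=F+H$ belong to $\GL$. The function $h(J)=3/J+J$ is convex, and
\[
\det G=\det F+\ip{\Cof F}{H}+\ip{F}{\Cof H}+\det H .
\]
Together with the expansion of $\norm{F+H}^2$, this gives
\[
q(G)-q(F)\ge\ip{\Diff q(F)}{H}+h'(J)\bigl(\ip{F}{\Cof H}+\det H\bigr)+\norm H^2 .
\]
For any smooth, convex and nondecreasing $\Phi$ it follows that
\begin{equation}\label{eq:isosupport}
\begin{aligned}
\Phi(q(G))\ge{}&\Phi(q(F))+\beta_\Phi(F,G)\\
&+\Phi'(q(F))\Bigl[\ip{\Diff q(F)}{H}+h'(J)\bigl(\ip{F}{\Cof H}+\det H\bigr)+\norm H^2\Bigr],
\end{aligned}
\end{equation}
where
\[
\beta_\Phi(F,G)=\int_{q(F)}^{q(G)}\bigl(q(G)-t\bigr)\Phi''(t)\,\mathrm dt\ge0 .
\]

Next let $\Psi$ be a smooth convex function on a convex set containing $E(F)$ and $E(G)$, and put $S=\Diff\Psi(E(F))$. From $E(G)-E(F)=\operatorname{sym}(F^{\mathsf T}H)+\frac12H^{\mathsf T}H$ we obtain
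\begin{equation}\label{eq:anisosupport}
\Psi(E(G))\ge\Psi(E(F))+\ip{FS}{H}-\tfrac12\norm S\,\norm H^2 .
\end{equation}
Here $FS$ is the derivative of $\Psi(E(F))$ with respect to $F$.

Add \eqref{eq:isosupport} for $\Phi=\Phi_k$ to \eqref{eq:anisosupport} for $\Psi(E)=\frac12\ip{\Aa.E}{E}$. The result has the form \eqref{eq:spc}, with $p=\Phi_k'(q)h'(J)$, $A=pF$, and with $\frac12(\mu e^{kq}-\norm S)$ as the coefficient of $\norm H^2$. By \eqref{eq:elem} and \eqref{eq:key},
\[
\norm S\le c_+re^{2r}\le\tfrac15\mu e^{kq}.
\]
The coefficient is therefore at least $2\mu/5=c_-/20$.

\subsection{Incremental response of the isotropic term}

We treat both stresses at once by writing $T=J^{-\varepsilon}\tau$ with $\varepsilon\in\{0,1\}$. The next lemma is a quantitative form of the completed-square estimate of \citet{Bai2026}, valid for all intermediate rates.

\begin{lemma}\label{lem:iso}
Suppose that $\Phi''\ge\Phi'\ge0$. For the energy $\Phi(q)$ and every intermediate rate,
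\[
J^\varepsilon\ip{T^\circ}{D}\ge4\Phi'(q)e^{-2r}\norm D^2,
\qquad
J^\varepsilon\ip{\Diff_X\widehat T.Z}{Z}\ge4\Phi'(q)e^{-2r}\norm Z^2 .
\]
In particular, $m_{\Phi(q)}\ge4\Phi'(q)e^{-4r}$.
\end{lemma}

\begin{proof}
From $\dot B=(D+\omega)B+B(D-\omega)$ and \eqref{eq:rate} we get
\begin{equation}\label{eq:Bcirc}
B^\circ_{ij}=\bigl[b_i+b_j+(b_i-b_j)\nu_{ij}\bigr]D_{ij}.
\end{equation}
If $|\nu_{ij}|\le1$, the bracket lies between $2b_i$ and $2b_j$. Hence $\ip{B^\circ}{D}\ge2e^{-2r}\norm D^2$.

The Kirchhoff stress is $\Phi'(q)(2B+\psi'(s)\Id)$. Moreover, $\dot s=\tr D$ and $\dot q=\ip{2B+\psi'(s)\Id}{D}$. Differentiation gives
\begin{equation}\label{eq:isoform}
J^\varepsilon\ip{T^\circ}{D}
=2\Phi'\ip{B^\circ}{D}+\Phi''\dot q^2+\Phi'\bigl(\psi''\dot s^2-\varepsilon\dot q\dot s\bigr).
\end{equation}
Since $\Phi''\ge\Phi'\ge0$ and $\psi''\ge2\sqrt3$, the last two terms add up to at least
\[
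\Phi'\Bigl[\bigl(\dot q-\tfrac\varepsilon2\dot s\bigr)^2+\bigl(\psi''-\tfrac14\bigr)\dot s^2\Bigr]\ge0 .
\]
This proves the first inequality.

For the second, differentiate along $X+tZ$, where $B=e^{2(X+tZ)}$. In an eigenbasis of $X$,
\begin{equation}\label{eq:logmean}
\dot B_{ij}=2\ell_{ij}Z_{ij},\qquad \ell_{ij}=\frac{b_i-b_j}{\log b_i-\log b_j},
\end{equation}
with $\ell_{ij}=b_i$ if $b_i=b_j$. The logarithmic mean $\ell_{ij}$ is at least $e^{-2r}$. Now $\dot s=\tr Z$ and $\dot q=\ip{2B+\psi'(s)\Id}{Z}$. Thus \eqref{eq:isoform} holds with $(T^\circ,B^\circ,D)$ replaced by $(\Diff_X\widehat T.Z,\dot B,Z)$, and the same estimate applies. The bound on the modulus follows from $J^{-\varepsilon}\ge e^{-2r}$.
\end{proof}

\subsection{Incremental response of the anisotropic term}

\begin{lemma}\label{lem:aniso}
Suppose that $0\le\Aa\le c_+$. For the energy $\frac12\ip{\Aa.E}{E}$ and every intermediate rate,
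\[
J^\varepsilon\ip{T^\circ}{D}\ge-5c_+re^{4r}\norm D^2,
\qquad
J^\varepsilon\ip{\Diff_X\widehat T.Z}{Z}\ge-5c_+re^{4r}\norm Z^2 .
\]
\end{lemma}

\begin{proof}
Here $\tau=FSF^{\mathsf T}$ with $S=\Aa.E$. By \eqref{eq:elem},
\[
\norm\tau\le e^{2r}\norm S\le c_+re^{4r}.
\]
Since $\dot E=F^{\mathsf T}DF$, we have
\[
\tau^\circ=(D-\Upsilon)\tau+\tau(D+\Upsilon)+F(\Aa.\dot E)F^{\mathsf T}.
\]
The first two terms are transposes of each other, so
\[
J^\varepsilon\ip{T^\circ}{D}
=\ip{\Aa.\dot E}{\dot E}+2\ip{\tau(D+\Upsilon)}{D}-\varepsilon(\tr D)\ip{\tau}{D}.
\]
The first term on the right is nonnegative. Also $\norm{D+\Upsilon}^2=\norm D^2+\norm\Upsilon^2\le2\norm D^2$ and $|\tr D|\le\sqrt3\norm D$. The right-hand side is therefore at least $-(2\sqrt2+\sqrt3)\norm\tau\norm D^2$, and $2\sqrt2+\sqrt3<5$.

For the second inequality, let a dot denote differentiation along $X+tZ$. From $\widehat\tau=USU$ we obtain
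\begin{equation}\label{eq:anisoform}
J^\varepsilon\ip{\Diff_X\widehat T.Z}{Z}
=\ip{\Aa.\dot E}{UZU}+2\ip{\dot USU}{Z}-\varepsilon(\tr Z)\ip{USU}{Z}.
\end{equation}
The divided differences of the exponential on $[-r,r]$ are at most $e^r$, so $\norm{\dot U}\le e^r\norm Z$. Hence the last two terms of \eqref{eq:anisoform} add up to at least $-(2+\sqrt3)c_+re^{4r}\norm Z^2$.

The first term of \eqref{eq:anisoform} need not be nonnegative, because $\dot E\ne UZU$ in general. By \eqref{eq:logmean}, the two tensors have components $\ell_{ij}Z_{ij}$ and $\lambda_i\lambda_jZ_{ij}$. The logarithmic mean lies between the geometric and arithmetic means, and $|\lambda_i-\lambda_j|\le\min(e^r,2re^r)$. Thus
\[
0\le\ell_{ij}-\lambda_i\lambda_j\le\tfrac12(\lambda_i-\lambda_j)^2\le re^{2r}.
\]
Using $\Aa\ge0$ and $\norm{UZU}\le e^{2r}\norm Z$, we conclude that
\[
\ip{\Aa.\dot E}{UZU}\ge\ip{\Aa.(\dot E-UZU)}{UZU}\ge-c_+re^{4r}\norm Z^2 .
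\]
The claim follows from $3+\sqrt3<5$.
\end{proof}

We now add the two lemmas, with $\Phi=\Phi_k$ in Lemma~\ref{lem:iso}. This is allowed because $\Phi_k''=k\Phi_k'$ and $k\ge1$. For unit increments, each of the forms in \eqref{eq:modulus} is at least
\[
J^{-\varepsilon}\bigl(2\mu e^{kq-2r}-5c_+re^{4r}\bigr)
\ge J^{-\varepsilon}\mu e^{kq-2r}
\ge\mu e^{kq-4r}\ge\frac\mu2=\frac{c_-}{16},
\]
by the two inequalities \eqref{eq:key}. This proves (b).

\subsection{Global inversion of the stress}\label{sec:inv}

Let $W$ be any smooth objective energy with $m_W\ge m>0$ on $\GL$, and let $T\in\{\sigma,\tau\}$. Integrating the first inequality of \eqref{eq:modulus} along a segment gives
\[
\ip{\widehat T(X_1)-\widehat T(X_2)}{X_1-X_2}\ge m\norm{X_1-X_2}^2 .
\]
Hence $\norm{\widehat T(X_1)-\widehat T(X_2)}\ge m\norm{X_1-X_2}$. So $\widehat T$ is injective and has closed image. Its derivative is everywhere invertible, so the image is also open and therefore equals $\Sym(3)$. By the inverse function theorem, the inverse is smooth, and it is analytic if $W$ is. The map $\log:\Sym^{++}(3)\to\Sym(3)$ is an analytic diffeomorphism, and \eqref{eq:rot} holds for both stresses. Taking $m=c_-/16$ gives (c) and finishes the proof of Theorem~\ref{thm:1}.

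\section{Proof of Theorem 2: extension from a bounded strain range}

We begin with two observations. First, $q$ is a strictly convex function of $(x_1,x_2,x_3)$ with its minimum at $0$. Every $a>0$ is therefore a regular value of $q$, and $K_a$ is the closure of an open set with smooth boundary. If $W=W_0$ on $K_a$, their derivatives also agree there. This proves that the two conditions are necessary.

Second, objectivity gives $T^\circ=\Diff_FT(F).(DF)-\Upsilon T+T\Upsilon$. The eigenbases, arrays and unit increments in \eqref{eq:modulus} range over compact sets, and a limit of eigenbases is an eigenbasis of the limit. Hence $m_W$ is locally bounded and lower semicontinuous. By its definition it also satisfies $m_{W_1+W_2}\ge m_{W_1}+m_{W_2}$.

Assume now that $W_0$ satisfies the two conditions on $K_a$.

\subsection{Enlarging the range}\label{sec:enlarge}

We claim that, for some $\delta>0$ with $a+3\delta<a'$, inequality \eqref{eq:spc} holds for $W_0$ on $K_{a+3\delta}$ with $\gamma/2$ in place of $\gamma$ and with bounded multipliers $(A,p)$.

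Fix $F_0\in K_a$ with multipliers $(A_0,p_0)$, and set
\[
N(G)=\ip{A_0}{\Cof(G-F_0)}+p_0\det(G-F_0),\qquad w=W_0-N,
\]
\[
\mathcal R(F,G)=w(G)-w(F)-\ip{\Diff w(F)}{G-F}.
\]
By hypothesis, $\mathcal R(F_0,G)\ge\gamma\norm{G-F_0}^2$ for $G\in K_a$. For every $H$ outside at most one hyperplane, one of the two rays $F_0\pm tH$ lies in $K_a$ for small $t>0$. Hence $\Diff^2w(F_0)\ge2\gamma$ as a quadratic form on $\mathbb R^{3\times3}$. So $\Diff^2w\ge\gamma$ on an open ball $\mathcal B$ about $F_0$, and
\begin{equation}\label{eq:R}
\mathcal R(F,G)\ge\tfrac\gamma2\norm{G-F}^2
\end{equation}
for $F,G\in\mathcal B$.

On the compact set $\{F_0\}\times(K_a\setminus\mathcal B)$, inequality \eqref{eq:R} is strict. By continuity, it therefore holds for all $F$ in a neighborhood of $F_0$ and all $G$ in a neighborhood of $K_a$. Since $N$ is an affine function of the minors, its first-order Taylor remainder at $F$ has the form $\ip{A}{\Cof(G-F)}+p_0\det(G-F)$, with $A=A_0+p_0(F-F_0)$. Thus \eqref{eq:R} is an inequality of the form \eqref{eq:spc} for $W_0$.

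Finitely many of these neighborhoods of points $F_0$ cover $K_a$, and every neighborhood of $K_a$ contains $K_{a+3\delta}$ for small $\delta$. This proves the claim. By lower semicontinuity we may decrease $\delta$ so that also $m_{W_0}\ge m_0>0$ on $K_{a+3\delta}$.

\subsection{Construction and stability of the extension}

Choose a smooth function $\theta$ that equals $1$ on $(-\infty,a+2\delta]$ and $0$ on $[a+3\delta,\infty)$. The function $W_1=\theta(q)W_0$, extended by zero, is smooth and compactly supported on $\mathbb R^{3\times3}$. Hence there is $M_1>0$ with
\[
\Diff^2W_1\ge-2M_1\quad\text{on }\mathbb R^{3\times3},
\qquad m_{W_1}\ge-M_1\quad\text{on }\GL .
\]
Choose also a smooth nondecreasing function $\varphi$ that equals $0$ on $(-\infty,a]$ and $1$ on $[a+\delta,\infty)$. For $M>0$ define
\begin{equation}\label{eq:ext}
\Phi(t)=\int_0^te^{2u}\varphi(u)\,\mathrm du,
\qquad W=W_1+M\Phi(q).
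\end{equation}
Then $\Phi''\ge2\Phi'\ge0$ and $W=W_0$ on $K_a$. Since $q$ is objective and isotropic, $W$ is objective and has every material symmetry of $W_0$.

On $K_{a+\delta}$, Lemma~\ref{lem:iso} gives $m_W\ge m_0$. Outside $K_{a+\delta}$, the same lemma and the bound $q\ge2r^2/(1+r)\ge2r-2$ give
\[
m_W\ge-M_1+4Me^{2q-4r}\ge-M_1+4e^{-4}M .
\]
Thus $\inf m_W>0$ for large $M$. Section~\ref{sec:inv} then gives the inversion of both stresses.

\subsection{Strong polyconvexity of the extension}

We verify \eqref{eq:spc} with constant $\gamma/2$ for all $F$ and $G=F+H$ in $\GL$.

Suppose first that $q(F)>a+\delta$. Then $\Phi'(q(F))\ge1$, and
\[
W_1(G)\ge W_1(F)+\ip{\Diff W_1(F)}{H}-M_1\norm H^2 .
\]
Adding $M$ times \eqref{eq:isosupport} gives \eqref{eq:spc} as soon as $M\ge M_1+\gamma/2$.

Suppose next that $q(F)\le a+\delta$, and take the multipliers of $W_0$ at $F$ from Section~\ref{sec:enlarge}. If $q(G)\le a+2\delta$, then $W_1$ satisfies \eqref{eq:spc} for this pair, and adding $M$ times \eqref{eq:isosupport} gives the inequality for $W$.

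If $q(G)>a+2\delta$, then $W_1$ may violate \eqref{eq:spc}. Since $W_1$, $\Diff W_1$, $F$ and the multipliers are bounded, the violation is at most $M_2(1+\norm G^3)$, with $M_2$ independent of $F$, $G$ and $M$. On the other hand,
\[
\beta_\Phi(F,G)\ge\int_{q(G)-\delta}^{q(G)}\bigl(q(G)-t\bigr)\,2e^{2t}\,\mathrm dt
\ge\delta^2e^{-2\delta}e^{2q(G)} .
\]
Because $\norm G^2\le q(G)+7$, the term $M\beta_\Phi(F,G)$ exceeds the violation for all such pairs once $M$ is large. The multipliers used for $W$ depend on $F$ alone. Hence $W$ is strongly polyconvex on $\GL$.

\subsection{Energies prescribed near the reference state}

Let $W_0$ be stress free at $\Id$ with positive-definite elasticity tensor $\CC$. By objectivity, $W_0$ and $q$ are smooth functions of $E$ near $E=0$. Fix $\eta>0$ so small that $\Psi=W_0-\eta q$, regarded as a function of $E$, has a positive-definite Hessian at $0$. Since $\Diff\Psi(0)=0$, there is a ball about $0$ on which $\Psi$ is convex and $\norm{\Diff\Psi}\le\eta$.

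For small $a$, this ball contains $E(K_a)$. Adding \eqref{eq:anisosupport} to \eqref{eq:isosupport} with $\Phi(t)=\eta t$ shows that $W_0$ is strongly polyconvex on $K_a$, with $\gamma=\eta/2$.

On $\SO$ the stress vanishes, so $m_{W_0}$ equals the smallest eigenvalue of $\CC$ there. By lower semicontinuity, $m_{W_0}>0$ on $K_a$ for small $a$. This finishes the proof of Theorem~\ref{thm:2}.

\section{Proof of Theorem 3: limits on the rates and on the stiffening parameter}

\subsection{Stability for all positive rates}

Write $[P,Q]=PQ-QP$. For $t\ge0$ consider the rate \eqref{eq:rate} with
\[
\Upsilon=tJ^{-2/3}[B,D],\qquad\text{that is,}\qquad \nu_{ij}=tJ^{-2/3}(b_i-b_j).
\]
It is positive by \eqref{eq:Bcirc}. If $\sigma^{\mathrm{ZJ}}$ denotes the Zaremba--Jaumann rate of $\sigma$, then
\[
\ip{\sigma^\circ}{D}
=\ip{\sigma^{\mathrm{ZJ}}}{D}+\ip{[\sigma,\Upsilon]}{D}
=\ip{\sigma^{\mathrm{ZJ}}}{D}+tJ^{-2/3}\ip{[B,D]}{[\sigma,D]} .
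\]
Assume that CSP holds for every $t$. Letting $t\to\infty$ gives $\ip{[B,D]}{[\sigma,D]}\ge0$ for all $D\in\Sym(3)$. For $D=B+\sigma$ the left-hand side equals $-\norm{[B,\sigma]}^2$. Hence $\sigma$, and with it $\tau$, commutes with $B$ at every $F$.

That coaxiality implies isotropy is classical \citep[cf.][]{Vianello1996}, and the argument is short. The matrix $F^{\mathsf T}\Diff W(F)=F^{\mathsf T}(\tau B^{-1})F$ is symmetric. For every skew matrix $Y$, therefore,
\[
\frac{\mathrm d}{\mathrm du}W(Fe^{uY})\Big|_{u=0}=\ip{F^{\mathsf T}\Diff W(F)}{Y}=0 .
\]
This holds at every $F$, so $W(FQ)=W(F)$ for all $Q\in\SO$. This proves (a).

\subsection{The order of the threshold}

Let $\CC$ act as $c_-$ on trace-free tensors and as $c_+=\Lambda c_-$ on multiples of $\Id$, with $\Lambda>3$. On these two subspaces $\Aa$ acts as $3c_-/4$ and as $(\Lambda-1)c_-$. Take
\[
F=\lambda\Id,\qquad \lambda^2=1-\frac2{\Lambda-1},\qquad H=e_1\otimes e_2 .
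\]
Then $S=-c_-\Id$ and $q(F+tH)=q(F)+t^2$. Consequently,
\[
\frac{\mathrm d^2}{\mathrm dt^2}W_{\CC,k}(F+tH)\Big|_{t=0}
=c_-\Bigl(\tfrac18e^{kq(F)}-1+\tfrac38\lambda^2\Bigr).
\]
Rank-one convexity thus requires $kq(F)\ge\log5$. By \eqref{eq:qexp}, $q(F)=(24+o(1))\Lambda^{-2}$ as $\Lambda\to\infty$. Since $24/16<\log5$, the requirement fails for all $k\le\Lambda^2/16$ when $\Lambda$ is large. This proves (b).

\section{Scope and modelling limitations}

The constant $450$ is sufficient and has not been optimized. Theorem~\ref{thm:3}(b) concerns only the order in $\Lambda$, and only the family \eqref{eq:W}. For a cubic crystal the eigenvalues of $\CC$ are $C_{11}+2C_{12}$, $C_{11}-C_{12}$ and $2C_{44}$. The values $(C_{11},C_{12},C_{44})=(168,121,75)$~GPa, close to those of copper, give $\Lambda\approx8.7$, and the bound becomes $k\gtrsim3.4\times10^4$. The exponential term then departs from its quadratic part at strains of a few tenths of a percent. The closed formula should therefore be read as a completion of a Hooke law, and it is not a fit to large-strain data.

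When such data are available, Theorem~\ref{thm:2} is the relevant statement. It leaves a calibrated model unchanged on $K_a$, however large $a$ is. Its hypotheses must hold on the whole of $K_a$, and checking them along a few loading paths is not enough.

In both constructions the isotropic term dominates at extreme strain. The anisotropic stress in \eqref{eq:stress} is still present there, whereas the extension \eqref{eq:ext} is exactly isotropic outside a compact set. Neither construction prescribes an anisotropic growth rate at infinity, such as that of a fibre family.

All the inequalities considered here concern a single material point. They do not give uniqueness or regularity for boundary-value problems, and they do not exclude structural buckling. The symmetries treated are rotations, so the lattice-invariant shears of a crystal lie outside the framework.

\section{Conclusions}

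Every positive-definite Hooke law is the linearization of a closed-form, real-analytic, polyconvex energy whose Cauchy stress is uniformly monotone and globally invertible in logarithmic strain. The same energy satisfies CSP and Hill's inequality for the three classical corotational rates. These conditions are also compatible with any rotational symmetry group and any higher-order elastic constants. On each range $K_a$, requiring the uniform conditions globally restricts a material no further than requiring them on that range. The choice of rate does matter once isotropy is dropped: all intermediate rates can be accommodated together, but no anisotropic hyperelastic solid is stable for every positive rate.

\begin{thebibliography}{99}

\bibitem[arXiv:2612.13813(2026)]{Carroll2026}
arXiv:2612.13813, 2026. A compressible hyper-Hooke extension of the Carroll energy: retention of the near-perfect Treloar fit and physically realistic extrapolation to extremely large stretches.

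\bibitem[Bai et~al.(2026)]{Bai2026}
Bai, D., Wu, Y., Li, Y., Zhang, K., Neff, P., 2026. A globally defined compressible polyconvex isotropic energy satisfying the true-stress-true-strain monotonicity condition (TSTS-M++). arXiv:2609.06026.

\bibitem[Ball(1977)]{Ball1977}
Ball, J.M., 1977. Convexity conditions and existence theorems in nonlinear elasticity. Arch. Ration. Mech. Anal. 63, 337--403.

\bibitem[Ball(2002)]{Ball2002}
Ball, J.M., 2002. Some open problems in elasticity. In: Geometry, Mechanics, and Dynamics. Springer, New York, pp.~3--59.

\bibitem[Ciarlet and Geymonat(1982)]{CG1982}
Ciarlet, P.G., Geymonat, G., 1982. Sur les lois de comportement en \'elasticit\'e non lin\'eaire compressible. C. R. Acad. Sci. Paris S\'er. II 295, 423--426.

\bibitem[Conti et~al.(2006)]{CDKM2006}
Conti, S., Dolzmann, G., Kirchheim, B., M\"uller, S., 2006. Sufficient conditions for the validity of the Cauchy--Born rule close to $\mathrm{SO}(n)$. J. Eur. Math. Soc. 8, 515--530.

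\bibitem[Conti et~al.(2026)]{CLZ2026}
Conti, S., Lenz, M., Zwicknagl, B., 2026. Polyconvex energy densities with generic elastic constants. arXiv:2612.38541.

\bibitem[d'Agostino et~al.(2024)]{DAgostino2024}
d'Agostino, M.V., Holthausen, S., Bernardini, D., Sky, A., Ghiba, I.-D., Martin, R.J., Neff, P., 2024. A constitutive condition for idealized isotropic Cauchy elasticity involving the logarithmic strain. arXiv:2409.01811.

\bibitem[Hill(1968)]{Hill1968}
Hill, R., 1968. On constitutive inequalities for simple materials---I. J. Mech. Phys. Solids 16, 229--242.

\bibitem[Klein et~al.(2026)]{Klein2026}
Klein, D.K., Kalina, K.A., Ortigosa, R., Mart\'inez-Frutos, J., K\"astner, M., Weeger, O., 2026. Polyconvex anisotropic hyperelasticity via group symmetrization. arXiv:2605.27011.

\bibitem[Leblond(1992)]{Leblond1992}
Leblond, J.B., 1992. A constitutive inequality for hyperelastic materials in finite strain. Eur. J. Mech. A/Solids 11, 447--466.

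\bibitem[Neff et~al.(2024a)]{NeffHypo2024}
Neff, P., Holthausen, S., d'Agostino, M.V., Bernardini, D., Sky, A., Ghiba, I.-D., Martin, R.J., 2024a. Hypo-elasticity, Cauchy-elasticity, corotational stability and monotonicity in the logarithmic strain. arXiv:2409.20051.

\bibitem[Neff et~al.(2024b)]{NeffRates2024}
Neff, P., Holthausen, S., Korobeynikov, S.N., Ghiba, I.-D., Martin, R.J., 2024b. A natural requirement for objective corotational rates---on structure preserving corotational rates. arXiv:2409.19707.

\bibitem[Raoult(1986)]{Raoult1986}
Raoult, A., 1986. Non-polyconvexity of the stored energy function of a Saint Venant--Kirchhoff material. Aplikace Matematiky 31, 417--419.

\bibitem[Schr\"oder and Neff(2003)]{SN2003}
Schr\"oder, J., Neff, P., 2003. Invariant formulation of hyperelastic transverse isotropy based on polyconvex free energy functions. Int. J. Solids Struct. 40, 401--445.

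\bibitem[Schr\"oder et~al.(2008)]{SNE2008}
Schr\"oder, J., Neff, P., Ebbing, V., 2008. Anisotropic polyconvex energies on the basis of crystallographic motivated structural tensors. J. Mech. Phys. Solids 56, 3486--3506.

\bibitem[Truesdell(1956)]{Truesdell1956}
Truesdell, C., 1956. Das ungel\"oste Hauptproblem der endlichen Elastizit\"atstheorie. Z. Angew. Math. Mech. 36, 97--103.

\bibitem[Vianello(1996)]{Vianello1996}
Vianello, M., 1996. Optimization of the stored energy and coaxiality of strain and stress in finite elasticity. J. Elasticity 44, 193--202.

\bibitem[Wollner et~al.(2025)]{WHN2025}
Wollner, M.P., Holzapfel, G.A., Neff, P., 2025. In search of constitutive conditions in isotropic hyperelasticity: polyconvexity versus true-stress-true-strain monotonicity. arXiv:2509.08597.

\bibitem[Xiao et~al.(1998)]{XBM1998}
Xiao, H., Bruhns, O.T., Meyers, A., 1998. Strain rates and material spins. J. Elasticity 52, 1--41.

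\end{thebibliography}
\end{document}
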